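\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{defi}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ex}{\mathbf e}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\un}{\mathbf 1}
\newcommand{\tor}[1]{|#1|_{\mathbb T}}
\newcommand{\ps}[2]{\langle #1,#2\rangle}
\newcommand{\avg}{\mathop{\rm avg}}
\newenvironment{pf}{\noindent Proof:}{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\LARGE\bf A measure-theoretic Cobham Theorem}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.6cm}

\noindent
{\bf Abstract} Consider two sequences generated by substitutions whose dominant eigenvalues are multiplicatively independent. We prove that eigenfunctions account for all the correlations between them: every joining of their frequency measures is relatively independent over the Kronecker factors. The substitutions are arbitrary. When they are primitive, all joint frequencies exist, and the two sequences are statistically independent if and only if they have no non-trivial dynamical eigenvalue in common.

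\section{Introduction}

Cobham's Theorem \cite{Co} says that a sequence which is automatic in two multiplicatively independent bases is ultimately periodic. F.~Durand replaced the bases by the dominant eigenvalues of two primitive substitutions \cite{Du1}, and later removed primitivity \cite{Du3}:

\medskip
{\it If $\alpha$ and $\beta$ are multiplicatively independent, an $\alpha$-substitutive sequence and a $\beta$-substitutive sequence cannot be equal, unless they are ultimately periodic.}
\medskip

Equality has been weakened in several ways. For primitive substitutions it can be replaced by a common topological factor (see \cite{Du2}). For automatic sequences, I.~Fagnot \cite{Fa} treated equality of languages, J.~Byszewski and J.~Konieczny \cite{BK} treated agreement on a set of density one (see also \cite{Ko}), and with E.~Krawczyk \cite{BKK} they described the common factors. These results exclude a very close resemblance between the two sequences. They say nothing about weaker correlations.

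Statistical independence is known for sums of digits and related functions. This goes back to J.~B\'esineau \cite{Be}, T.~Kamae \cite{Ka} and M.~Queff\'elec \cite{Qu1} for integer bases, and to J.~Coquet, G.~Rhin and P.~Toffin \cite{CRT} for Ostrowski expansions; see \cite{Ki,AST,Je} for later work. Those proofs use the additive structure of the functions. For general substitutions independence can fail, because the two systems may share dynamical eigenvalues. Nor can one hope to prove that the continuous spectra are mutually singular: the Rudin--Shapiro sequences in bases 2 and 3 both have a Lebesgue component \cite{Qu2}.

We prove that common dynamical eigenvalues are the only obstruction (Theorem \ref{main}):

\medskip
{\it Let $\x$ be $\alpha$-substitutive and $\y$ be $\beta$-substitutive, where $\alpha,\beta>1$ are multiplicatively independent. Let $\lambda$ be a joining of a frequency measure of $\x$ and a frequency measure of $\y$. If $f$ is orthogonal to the eigenfunctions, then $\int f\otimes\bar g\,d\lambda=0$ for every $g$.}
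\medskip

No primitivity, growth or Pisot condition is required. To our knowledge the statement is new even for two primitive substitutions of constant length. It gives the form of Cobham's Theorem for measure-theoretic factors (Corollary \ref{factor}):

\medskip
{\it Every common measure-theoretic factor of the two systems has discrete spectrum.}
\medskip

In the primitive case it also gives a formula for all joint frequencies (Corollary \ref{joint}). An example shows that ``discrete spectrum'' cannot be replaced by ``periodic''.

Several ingredients have a history. Return times give partial rigidity, as in \cite{DK}, and detect eigenvalues, as in \cite{Ho}. Martingales along towers were used to study eigenvalues in \cite{BDM}. The measures of non-primitive systems are described in \cite{BKMS}. The idea of proving an estimate for a generic ratio of scales, and reaching that ratio by an irrational rotation, comes from work on $\times2$ and $\times3$ in the tradition of H.~Furstenberg, for instance \cite{HS}. Such an estimate controls only some of the scales. The main work here is to overcome this by studying an almost extremal pair of functions.

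Section 2 fixes the terminology. Section 3 reduces the problem to systems built from towers. In Section 4 we compare two such systems at a generic ratio of scales. Section 5 contains some technical results, then the main theorem and its consequences. In Section 6 we show that an ergodic measure shared by the two sequences is periodic, which contains the main theorem of \cite{Du1}. No earlier form of Cobham's Theorem is used.

\section{Definitions and terminology}

\subsection{Substitutive sequences and frequency measures}

A {\it substitution} on a finite alphabet $A$ is a morphism $\sigma:A^*\to A^*$; it may erase letters. The entry $(b,a)$ of its matrix $M$ counts the occurrences of $b$ in $\sigma(a)$, and its {\it dominant eigenvalue} is the spectral radius of $M$. A {\it coding} is a letter to letter morphism.

As in \cite{Du3}, a sequence $\x$ on an alphabet $B$ is {\it $\alpha$-substitutive} if it is a coding of an infinite fixed point $\sigma^\omega(a)=\lim\sigma^n(a)$ in which every letter of $A$ occurs, where $\sigma$ has dominant eigenvalue $\alpha$. Two numbers $\alpha,\beta>1$ are {\it multiplicatively independent} if $\log\alpha/\log\beta$ is irrational.

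A {\it frequency measure} of $\x$ is a shift-invariant probability measure on $B^{\Z}$ which gives the limiting frequencies of all words along some sequence of longer and longer prefixes of $\x$. If $\sigma$ is primitive there is only one.

\subsection{Joinings and eigenfunctions}

We write $\ex(t)=\exp(2\pi\sqrt{-1}\,t)$, and $\tor t$ for the distance from $t$ to $\Z$. The norm $\|f\|$ of a function is its $L^2$ norm. A {\it system} $(X,\mu,T)$ is an invertible measure-preserving transformation of a standard probability space. If $f\ne0$ and $f\circ T=\ex(\theta)f$, then $f$ is an {\it eigenfunction} and $\theta\in\R/\Z$ is a {\it dynamical eigenvalue}. The orthogonal projection $\Pi$ on the closed span of the eigenfunctions is the conditional expectation on the Kronecker factor. We have $\Pi f=0$ exactly when the spectral measure of $f$ is continuous.

A {\it joining} $\lambda$ of $(X,\mu,T)$ and $(Y,\nu,S)$ is a $T\times S$-invariant measure with marginals $\mu$ and $\nu$. The formula $\ps{\Phi f}g=\int f\otimes\bar g\,d\lambda$ identifies joinings with Markov operators $\Phi:L^2(X)\to L^2(Y)$ intertwining $T$ and $S$ (see \cite{Gl}). We always put
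$$\Psi=\Phi(1-\Pi).$$
The joining is relatively independent over the Kronecker factors exactly when $\Psi=0$. The operator $\Psi$ is a contraction which intertwines $T$ and $S$, and both $\Psi$ and $\Psi^*$ vanish on eigenfunctions. Since $\Phi\Pi$ is also the operator of a joining,
\begin{equation}\label{l1}
|\ps{\Psi f}g|\le2\min(\|f\|_1\|g\|_\infty,\ \|f\|_\infty\|g\|_1).
\end{equation}

\subsection{Profiles}

Let $(f_k)$ be bounded in $L^2(X)$, let $\theta_k\in\R$ and $L_k\to\infty$. We say that $f_k$ has the {\it profile} $\varsigma$ at $(\theta_k,L_k)$ if $\varsigma$ is a finite positive measure on $\R$ and
$$\ex(-j_k\theta_k)\ps{f_k\circ T^{j_k}}{f_k}\longrightarrow\int\ex(ts)\,d\varsigma(s)\qquad\text{whenever } j_k/L_k\to t.$$
Thus $\varsigma$ is the limit of the spectral measures, magnified by $L_k$ around $\theta_k$. The index $k$ will usually be omitted. If $\|f\circ T^j-\ex(j\theta)f\|^2=O(|j|/L)$, then a subsequence has a profile, by the theorems of Ascoli and Bochner.

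Write $\avg$ for the arithmetic mean, and put
$$\mathcal A_Rf=\avg_{0\le j<RL}\ex(-j\theta)f\circ T^j,\qquad k_R(s)=\int_0^1\ex(Rst)\,dt.$$
If $f$ has the profile $\varsigma$, then $\mathcal A_Rf$ has the profile $|k_R|^2\varsigma$. In particular
\begin{equation}\label{atom}
\varsigma\{0\}=\lim_{R\to\infty}\lim_{k\to\infty}\|\mathcal A_Rf\|^2 .
\end{equation}

\section{Towers}

\subsection{Definition}

\begin{defi}
A {\rm block} with dominant eigenvalue $\alpha>1$ is a triple $(\sigma,A,C)$, where $\sigma$ is a substitution on $A$ and $C\subset A$ is non-empty, such that:
\begin{enumerate}
\item for $c\in C$, every letter of $C$ occurs at least twice in $\sigma(c)$;
\item for $a\notin C$, no letter of $C$ occurs in $\sigma(a)$;
\item the submatrix of $M$ indexed by $C$ has spectral radius $\alpha$, and the one indexed by $A\setminus C$ has smaller spectral radius.
\end{enumerate}
\end{defi}

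Then $\alpha$ is a simple eigenvalue of $M$, and the other eigenvalues have modulus less than some $\rho\in(1,\alpha)$. Put $h_n(a)=|\sigma^n(a)|$ and extend $h_n$ to a linear form on $\R^A$, so that $h_n=h_0M^n$. We have $h_n(c)=l_c\alpha^n+O(\rho^n)$ with $l_c>0$ for $c\in C$, and $h_n(a)=O(\rho^n)$ for $a\notin C$.

An {\it edge} $e$ is an occurrence of a letter $s(e)\in C$ in a word $\sigma(r(e))$, with $r(e)\in C$. Let $(\omega_c)_{c\in C}$ be the positive vector with $\sum_{s(e)=c}\omega_{r(e)}=\alpha\omega_c$ and $\sum\omega_cl_c=1$.

We build a system $(X,\mu,T)$ by cutting and stacking. At level $n$ there is one tower for each $c\in C$. It has $h_n(c)$ floors, each an interval of length $\omega_c\alpha^{-n}$, labelled by the letters of $\sigma^n(c)$. The map $T$ goes up one floor. The tower $c$ of level $n+1$ is obtained by reading $\sigma(c)$. For an edge $e$ we stack a vertical slice of the tower $s(e)$ of level $n$, and for a letter $a\notin C$ we stack $h_n(a)$ new floors. The union $X_n$ of the towers of level $n$ increases to $X$, and $\mu(X_n)=1-O((\rho/\alpha)^n)$.

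A {\it pass} of level $n$ is an orbit segment going from the base to the roof of a tower of level $n$. An {\it $n$-floor function} is constant on the floors of level $n$ and zero outside $X_n$. It is also an $N$-floor function for all $N\ge n$, and floor functions are dense in $L^2(X)$.

By Perron's Theorem the mean of a floor function over a pass of level $N$ tends to its integral as $N\to\infty$, so $T$ is ergodic. The labels define a factor map from $X$ to $A^{\Z}$. The image $\mu_C$ of $\mu$ gives the limiting frequencies of words in $\sigma^n(c)$, $c\in C$.

For $x\in X_n$ let $e_n(x)$ be the edge whose slice contains $x$. Conditionally on a floor of the tower $c$ of level $n$, the sequence $e_n,e_{n+1},\dots$ is a primitive Markov chain whose law depends only on $c$: from the tower $s(e)$, the edge $e$ is taken with probability $\omega_{r(e)}/(\alpha\omega_{s(e)})$.

\subsection{Return times}

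Fix $o\in C$. For each $c\in C$ {\it mark} one edge $m_c$ with $s(m_c)=o$ and $r(m_c)=c$. Define inductively a reference floor in each tower: at level $n+1$ it is the reference floor of the marked slice. For $x\in X_n$ let $t_n(x)\in\Z$ be the height of $x$ above the reference floor of level $n$. On $X_n$ we have
$$t_{n+1}-t_n=d_n(e_n)$$
for some integers $d_n(e)$, which vanish on marked edges. For $n\ge1$ put
$$E_n(e)=\{e_{n-1}=m_o,\ e_n=m_{r(e)}\},\qquad F_n(e)=\{e_{n-1}=m_{s(e)},\ e_n=e\}.$$
These are two slices of the tower $o$ of level $n-1$, lying in the same tower of level $n+1$. Their measure is bounded below independently of $n$. The function $t_{n+1}-t_{n-1}$ equals $0$ on the first and $d_n(e)$ on the second. Hence:
\begin{equation}\label{ret}
T^{d_n(e)}\text{ maps }E_n(e)\text{ onto }F_n(e)\text{ and preserves the floor of level }n-1.
\end{equation}
The two slices correspond to two occurrences of $o$ in $\sigma^2(r(e))$. Therefore
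$$d_n(e)=h_{n-1}(\gamma_e)$$
for a vector $\gamma_e\in\Z^A$ independent of $n$. If $e$ is not marked, $d_n(e)/\alpha^n$ has a non-zero limit.

Finally we put $\chi_n^\theta=\ex(\theta t_n)$ on $X_n$ and $\chi_n^\theta=0$ elsewhere. Inside a pass of level $n$ this function satisfies $\chi_n^\theta\circ T=\ex(\theta)\chi_n^\theta$.

\subsection{Substitutive sequences and blocks}

\begin{prop}\label{red}
Let $\x$ be $\alpha$-substitutive, $\alpha>1$. There are finitely many blocks, whose dominant eigenvalue is a power of $\alpha$, such that every frequency measure of $\x$ is a convex combination of codings of their measures $\mu_C$.
\end{prop}
\begin{pf}
Write $\x=\phi(\sigma^\omega(a))$. Draw an arrow from $b$ to each letter of $\sigma(b)$, and consider the strongly connected classes. Call a class {\it large} if its matrix has spectral radius $\alpha$. Replacing $\sigma$ by a power, we may assume that the matrices of the large classes have all their entries at least 2. Call a large class {\it basic} if it leads to no other large class. A basic class, together with the letters to which it leads, forms a block.

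Let $s\ge1$ be the greatest number of large classes on a path starting at $a$. Counting paths gives $|\sigma^k(a)|\asymp k^{s-1}\alpha^k$. Suppose that $b$ is not in a basic class but leads to one. Then a path from $a$ to $b$ meets at most $s-1$ large classes, so $b$ occurs $O(k^{s-2}\alpha^k)$ times in $\sigma^k(a)$. The other letters outside the basic classes satisfy $|\sigma^n(b)|=O(\rho^n)$ for some $\rho<\alpha$.

Fix $n$. The prefix of length $N$ of $\sigma^\omega(a)$ is a prefix of $\sigma^n(\sigma^k(a))$. For the least such $k$ and large $N$ we have $|\sigma^k(a)|=O(N\alpha^{-n})$. So, apart from a proportion $O((\rho/\alpha)^n)+o(1)$, this prefix is covered by disjoint words $\sigma^n(c)$ with $c$ in a basic class. Let $N$ and then $n$ tend to infinity.
\end{pf}

\section{Two blocks at a generic ratio of scales}

From now on $(X,\mu,T)$ and $(Y,\nu,S)$ are the systems of two blocks, with multiplicatively independent dominant eigenvalues $\alpha$ and $\beta$. Objects attached to the second block carry a prime. Unless indicated otherwise, constants depend only on the two blocks.

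A {\it shape} $p$ consists of integers $a\le b$ and edges $e^a,\dots,e^b$ with $r(e^i)=s(e^{i+1})$. For large $n$ it defines the {\it cylinder}
$$P_n=\{x\in X_{n+a}\,;\ e_{n+i}(x)=e^i\text{ for }a\le i\le b\}.$$
The measure of $P_n$ has a limit $\mu(p)>0$. Let $\mathcal C_n^K$ be the linear span of the indicators of the cylinders with $a=-K$ and $b=K$.

A {\it $\theta$-packet} of level $n$ and width $K$ is a function $u=\chi_n^\theta F$ with $F\in\mathcal C_n^K$. It is an $(n+K+1)$-floor function. If $\|u\|\le1$, then $\|u\|_\infty=O_K(1)$, and $u\circ T=\ex(\theta)u$ outside a set of measure $O_K(\alpha^{-n})$. Hence a sequence of such packets, with $n\to\infty$ and $K$ fixed, has a subsequence with a profile at $(\theta,\alpha^n)$.

\begin{lemma}\label{cyl}
For each shape $p$, the sequence $\un_{P_n}$ has a profile $\varsigma_p$ at $(0,\alpha^n)$, and $\varsigma_p\{0\}=\mu(p)^2$.
\end{lemma}
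\begin{pf}
Fix a large $K$. In each tower of level $n+K$ the floors of $P_n$ form a fixed number of intervals, whose endpoints divided by $\alpha^n$ converge. Let $j/\alpha^n\to t$. The points $x$ for which $x$ and $T^jx$ are not in the same pass of level $n+K$ have measure $O(|t|\alpha^{-K})+o(1)$. The contribution of the other points to $\mu(P_n\cap T^{-j}P_n)$ converges. Letting $K\to\infty$ we see that this correlation has a limit depending only on $t$, so the profile exists.

For $K$ and $n$ large, the proportion of $P_n$ in every pass of level $n+K$ is close to $\mu(p)$, by Perron's Theorem. For $R$ large, most orbit segments of length $R\alpha^n$ consist mostly of such passes. Now apply (\ref{atom}).
\end{pf}

A {\it $\kappa$-sequence} is a sequence of pairs $(n,m)$ tending to infinity with $\alpha^n/\beta^m\to\kappa$. By multiplicative independence one exists for every $\kappa>0$. Along it, the profile of $\un_{P'_m}$ at $(0,\alpha^n)$ is the image of $\varsigma'_{p'}$ under $s\mapsto\kappa s$.

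\begin{lemma}\label{kappa}
There are $\kappa>0$ and $c_0>0$ such that, for all shapes $p$ and $p'$:
\begin{enumerate}
\item if $s\ne0$ is an atom of $\varsigma'_{p'}$, then $\kappa s$ is not an atom of $\varsigma_p$;
\item for every joining $\lambda$, along every $\kappa$-sequence,
$$\limsup\lambda(P_n\times P'_m)\le c_0^{-1}\mu(p)\nu(p').$$
\end{enumerate}
\end{lemma}
\begin{pf}
The first condition excludes countably many $\kappa$. Fix an unmarked edge $e$ of the first block. Write $E_i=E_i(e)$ and $d_i=d_i(e)$, and put $c_0=\lim\mu(E_i)$ and $d=\lim d_i/\alpha^i\neq0$. By Weyl's metric theorem \cite[Chapter 1, \S4]{KN}, the sequence $(\xi\alpha^a)_{a\ge0}$ is uniformly distributed modulo 1 for almost every real $\xi$. By Fubini's Theorem, almost every $\kappa$ therefore satisfies
\begin{equation}\label{weyl}
\lim_{J\to\infty}\int_{s\ne0}\Big|\avg_{a_0\le a<a_0+J}\ex(s\kappa d\alpha^a)\Big|^2d\varsigma'_{p'}(s)=0
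\end{equation}
for all $p'$ and $a_0$. Take such a $\kappa$ satisfying the first condition.

Choose $a_0$ so that $\un_{P_n}$ is an $(n+a_0-1)$-floor function. For $i\ge n+a_0$, (\ref{ret}) gives $T^{d_i}(P_n\cap E_i)\subset P_n$. By invariance of $\lambda$,
$$\lambda((P_n\cap E_i)\times P'_m)\le\lambda(P_n\times S^{d_i}P'_m).$$
Averaging over $n+a_0\le i<n+a_0+J$, we get
$$c_0\lambda(P_n\times P'_m)\le\mu(P_n)\nu(p')+\big\|\avg_i\un_{E_i}-c_0\big\|+\big\|\avg_i\un_{P'_m}\circ S^{-d_i}-\nu(p')\big\|.$$
Let $k\to\infty$ and then $J\to\infty$. The first norm tends to 0 by the law of large numbers for the Markov chain. Since $d_{n+a}/\beta^m\to\kappa d\alpha^a$, Lemma \ref{cyl} shows that the square of the second norm tends to the integral in (\ref{weyl}), and then to 0.
\end{pf}

We keep this $\kappa$ for the rest of the paper.

\begin{prop}\label{trans}
Along a $\kappa$-sequence, let $u\in L^2(X)$ and $v\in L^2(Y)$ be $\theta$-packets of levels $n$ and $m$, of fixed width $K$ and of norm at most 1, where $\theta$ may vary. Suppose that they have profiles $\varsigma$ and $\varsigma'$ at $(\theta,\alpha^n)$. Then for every joining
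$$\limsup|\ps{\Phi u}v|^2\le c_0^{-1}\sum_{s\in\R}\varsigma\{s\}\varsigma'\{s\}.$$
The same holds for $\Psi$, with $4c_0^{-1}$ in place of $c_0^{-1}$.
\end{prop}
\begin{pf}
Fix $R$ and let $H=\avg_{0\le j<R\alpha^n}(u\circ T^j)\otimes(\bar v\circ S^j)$. Then $|\ps{\Phi u}v|^2\le\int|H|^2d\lambda$, and
$$|H|^2=\avg_{j,j'}U_{jj'}\otimes\overline{V_{jj'}},\qquad U_{jj'}=(u\circ T^j)(\bar u\circ T^{j'}),\quad V_{jj'}=(v\circ S^j)(\bar v\circ S^{j'}).$$

Each $U_{jj'}$ is bounded by $O_K(1)$ and is $T$-invariant outside a set of measure $O_K(\alpha^{-n})$. Let $K'\ge K$, and let $x^\flat$ be the first point of the pass of level $n-K'$ through $x$. Outside a set of measure $O_{K,R}(\alpha^{-K'})+o(1)$, we have $U_{jj'}(x)=U_{jj'}(x^\flat)$, and $x^\flat$ is at least $R\alpha^n$ floors below the roof of level $n+K'+1$. In that case $U_{jj'}(x^\flat)$ is determined by $e_{n-K'}(x),\dots,e_{n+K'}(x)$. So for large $K'$ and $k$, all the $U_{jj'}$ are as close as we wish in $L^2$ to $\mathcal C_n^{K'}$. The same holds for the $V_{jj'}$.

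Let $G$ be obtained from $|H|^2$ by applying, in each variable, the orthogonal projection on these spaces of cylinder functions. Given $\varepsilon>0$, we have $\int\big||H|^2-G\big|\,d\lambda\le\varepsilon$ for large $K'$ and $k$, by the Cauchy--Schwarz inequality. The projections average over cylinders. Hence $G$ is a non-negative combination of indicators of products of cylinders, and $\int G\,d\mu\,d\nu\le\int|H|^2d\mu\,d\nu$. Lemma \ref{kappa} gives
$$\limsup\int|H|^2d\lambda\le c_0^{-1}\lim\int|H|^2d\mu\,d\nu=c_0^{-1}\iint|k_R(s-s')|^2d\varsigma(s)\,d\varsigma'(s').$$
Let $R\to\infty$. For the last assertion write $\Psi=\Phi-\Phi\Pi$.
\end{pf}

\section{A measure-theoretic Cobham Theorem}

We fix a joining of $X$ and $Y$, and our aim is to prove that $\Psi=0$. If not, Proposition \ref{extr} shows that the norm of $\Psi$ is almost attained on a pair $\chi_n^\theta$, $\chi_m'^\theta$ of approximate eigenfunctions. As $\Psi$ vanishes on true eigenfunctions, their phases must eventually drift. We shall detect this drift at the scales where Proposition \ref{trans} applies.

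\subsection{Some technical results}

\begin{lemma}\label{almost}
Let $f$ be an $N$-floor function of norm 1 such that $\|f\circ T^j-\ex(j\theta)f\|\le\varepsilon$ for all $|j|\le\max_{c\in C}h_{N+2+|A|}(c)$. Then $f$ is within $O(\varepsilon)$ of a multiple of $\chi_{N+2}^\theta$, and $\tor{\theta d_i(e)}=O(\varepsilon)$ for all $e$ and $N+2\le i<N+2+|A|$.
\end{lemma}
\begin{pf}
Let $g=f\overline{\chi_{N+2}^\theta}$, and let $g_c$ be its mean on the tower $c$ of level $N+2$. For $h$ numbers $z_r$ with mean $z_*$ one has $\sum_r|z_r-z_*|^2=\frac1{2h}\sum_{r,r'}|z_r-z_{r'}|^2$. So the integral of $|g-g_c|^2$ over that tower is at most $\varepsilon^2$. The marked slices of these towers have measure bounded below, and on all of them $g$ is the same function of the floor of level $N+1$. Hence the $g_c$ differ by $O(\varepsilon)$.

By (\ref{ret}), $f\circ T^{d_i(e)}=f$ on $E_i(e)$. Thus $|\ex(\theta d_i(e))-1|\,\|f\un_{E_i(e)}\|\le\varepsilon$. For $i\ge N+2$ the set $E_i(e)$ contains a proportion, bounded below, of every floor of level $N$. So $\|f\un_{E_i(e)}\|$ is bounded below.
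\end{pf}

\begin{prop}\label{extr}
Suppose $z=\|\Psi\|>0$. There is a sequence of triples $(n,m,\theta)$ with $n\to\infty$ and $\beta^m\asymp\alpha^n$ such that
$$|\ps{\Psi\chi_n^\theta}{\chi_m'^\theta}|\to z,\qquad \tor{\theta d_{n+r}(e)}\to0,\qquad\tor{\theta d'_{m+r'}(e')}\to0$$
for all edges $e,e'$ and all $0\le r<|A|$, $0\le r'<|A'|$.
\end{prop}
\begin{pf}
Fix a small $\varepsilon>0$. It is enough to find arbitrarily large levels at which these relations hold up to $O(\sqrt\varepsilon)$, where constants may now depend on $z$. We work along a $\kappa$-sequence $(n,m)$.

\smallskip
{\it Almost extremal packets.} Choose floor functions $f,g$ of norm 1 with ${\rm Re}\ps{\Psi f}g>z-\varepsilon$. Put $L=\lfloor\alpha^n\rfloor$ and $f_\theta=L^{-1/2}\sum_{0\le j<L}\ex(-j\theta)f\circ T^j$, and define $g_\theta$ likewise with the same $L$. Then
$$\int_0^1\|f_\theta\|^2d\theta=\int_0^1\|g_\theta\|^2d\theta=1,\qquad\int_0^1\ps{\Psi f_\theta}{g_\theta}\,d\theta=\ps{\Psi f}g.$$
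Let $x\in X_{n-K}$ lie $r$ floors above the base of level $n-K$. If $T^{-r}x$ is at least $L$ floors below the roof of level $n+K+1$, put $\tilde f_\theta(x)=\ex(r\theta)f_\theta(T^{-r}x)$. At all other points, which have measure $O(\alpha^{-K})+o(1)$, put $\tilde f_\theta=0$. For large $n$ this is a $\theta$-packet of width $K$. In the first case $f_\theta(x)$ and $\tilde f_\theta(x)$ are trigonometric polynomials in $\theta$ which differ in at most $2r$ coefficients. By Parseval's identity,
$$\int_0^1\|f_\theta-\tilde f_\theta\|^2d\theta\le\|f\|_\infty^2\big(O(\alpha^{-K})+o(1)\big).$$
Do the same for $g$ and fix $K$ large. For each large $k$ there is then a $\theta$ such that the normalized packets $u=\tilde f_\theta/\|\tilde f_\theta\|$ and $v=\tilde g_\theta/\|\tilde g_\theta\|$ satisfy ${\rm Re}\ps{\Psi u}v>z-2\varepsilon$. Expanding the squares gives
\begin{equation}\label{near}
\|\Psi u-zv\|\le2\sqrt\varepsilon,\qquad\|\Psi^*v-zu\|\le2\sqrt\varepsilon.
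\end{equation}

{\it Isolating an atom.} Along a subsequence, $u$ and $v$ have profiles at $(\theta,\alpha^n)$, which are probability measures. By Proposition \ref{trans}, the profile of $u$ has an atom $s_0$ of mass at least $c_0z^2/16$, provided $\varepsilon\le z/4$. Put $\vartheta=\theta+s_0\alpha^{-n}$. Let $\varsigma,\varsigma'$ be the profiles at $(\vartheta,\alpha^n)$, and let $u_1=\mathcal A_Ru$ and $v_1=\mathcal A_Rv$ be the corresponding averages.

These averages are contractions intertwined by $\Psi$, so (\ref{near}) holds for $u_1,v_1$. Moreover $\lim\|u_1\|^2\ge\varsigma\{0\}\ge c_0z^2/16$. Hence $\|v_1\|=\|u_1\|+O(\sqrt\varepsilon)$ and
$${\rm Re}\ps{\Psi u_1}{v_1}\ge(z-O(\sqrt\varepsilon))\|u_1\|\|v_1\|.$$
For every fixed $R'$,
$$\limsup_k\max_{|j|\le R'\alpha^n}\|u_1\circ T^j-\ex(j\vartheta)u_1\|^2\le4\int_{s\ne0}|k_R|^2d\varsigma.$$
Fix $R$ so large that this bound, and the analogous one for $v_1$, are less than $\varepsilon$.

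\smallskip
{\it Conclusion.} Let $N=n+K'$, and let $N'$ satisfy $\beta^{N'}\le\alpha^N<\beta^{N'+1}$. At points of $X_N$ more than $R\alpha^n$ floors below the roof, $u_1$ depends only on the floor of level $N$. So for $K'$ large and fixed, and $k$ large, $u_1$ is within $\sqrt\varepsilon$ of an $N$-floor function. Likewise $v_1$ is within $\sqrt\varepsilon$ of an $N'$-floor function. Lemma \ref{almost}, applied to these two functions after normalization, shows that the triple $(N+2,N'+2,\vartheta)$ is as required.
\end{pf}

The floors of the tower $c$ of level $i+1$ are divided into {\it stretches}, one for each letter of $\sigma^2(c)$, according to the equality $\sigma^{i+1}(c)=\sigma^{i-1}(\sigma^2(c))$.

\begin{defi}
A {\rm $\vartheta$-wavelet} of level $i\ge1$ is a function $w=\chi_{i+1}^\vartheta F$, where $F$ is an $(i+1)$-floor function which is constant on each stretch and has sum zero along each pass of level $i+1$.
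\end{defi}

Such a function is orthogonal to every $f$ which satisfies $f\circ T=\ex(\vartheta)f$ inside the passes of level $i+1$. An example is
$$w_{i,e}=\chi_{i+1}^\vartheta(\un_{F_i(e)}-\un_{E_i(e)}).$$
It follows that $w_{i,e}$ and $w_{i',e'}$ are orthogonal when $i'\ge i+2$.

\begin{lemma}\label{far}
If $w$ and $w'$ are $\vartheta$-wavelets of levels $i$ and $j$, on $X$ and $Y$ respectively, then
$$|\ps{\Psi w}{w'}|=O\big(\min(\alpha^i/\beta^j,\ \beta^j/\alpha^i)\big)\,\|w\|_\infty\|w'\|_\infty.$$
\end{lemma}
\begin{pf}
Let $W(x)$ be $\chi_{i+1}^\vartheta(x)$ times the sum of $F$ over the floors strictly below $x$ in its tower, and $W=0$ outside $X_{i+1}$. Since $F$ has sum zero, we have everywhere
\begin{equation}\label{cob}
w=\ex(-\vartheta)W\circ T-W,\qquad\|W\|_\infty=O(\alpha^i)\|w\|_\infty .
\end{equation}
Thus $\ps{\Psi w}{w'}=\ps{\Psi W}{\ex(\vartheta)w'\circ S^{-1}-w'}$. The last function vanishes outside a set of measure $O(\beta^{-j})$, and (\ref{l1}) gives the first bound. The second is symmetric.
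\end{pf}

\begin{lemma}\label{close}
Given $K$ and $\delta>0$, there is $\eta_1>0$ with the following property. Suppose that $n,m\ge2/\eta_1$, that $|\alpha^n/\beta^m-\kappa|\le\eta_1$, and that
$$\tor{\vartheta d_{n+r}(e)}\le\eta_1,\qquad\tor{\vartheta d'_{m+r}(e')}\le\eta_1$$
for all edges and all $|r|\le1/\eta_1$. If $w$ and $w'$ are $\vartheta$-wavelets of levels $i$ and $j$, with $|i-n|\le K$ and $|j-m|\le K$, then $|\ps{\Psi w}{w'}|\le\delta\|w\|_\infty\|w'\|_\infty$.
\end{lemma}
\begin{pf}
Otherwise there are counterexamples with $\eta_1=1/k$ and $\|w\|_\infty=\|w'\|_\infty=1$. They give a $\kappa$-sequence. Restricted to $X_{n-K-1}$, which changes it by $o(1)$ in $L^2$, the function $w=\chi_{i+1}^\vartheta F$ is a packet of width $K+1$. The same applies to $w'$. We may assume that they have profiles $\varsigma,\varsigma'$ at $(\vartheta,\alpha^n)$.

For each fixed $K'$ the hypothesis gives $\|\chi_{i+1}^\vartheta-\chi_{n+K'}^\vartheta\|\to0$. Also $\chi_{n+K'}^\vartheta\circ T^r=\ex(r\vartheta)\chi_{n+K'}^\vartheta$ outside a set of measure $O(|r|\alpha^{-n-K'})$. Therefore $\varsigma$ is also the profile of $F$ at $(0,\alpha^n)$. Up to $o(1)$, $F$ is a combination with bounded coefficients of the indicators of finitely many cylinders of fixed shapes. So $\varsigma$ is dominated by a multiple of a finite sum of measures $\varsigma_p$. Likewise $\varsigma'$ is dominated by a multiple of a finite sum of images of measures $\varsigma'_{p'}$ under $s\mapsto\kappa s$.

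By Lemma \ref{kappa} the two profiles have no common non-zero atom. By (\ref{cob}) we have $\|\mathcal A_Rw\|=O_K(1/R)$, so $\varsigma\{0\}=0$. Proposition \ref{trans} now gives $\ps{\Psi w}{w'}\to0$, a contradiction.
\end{pf}

The next lemma expands $\chi_n^\vartheta$, suitably extended outside $X_n$, in wavelets.

\begin{lemma}\label{mode}
There is $\tau\in(0,1)$ with the following property. Given $n\ge1$ and $\vartheta$, put
$$\Delta_j=4\pi\sum_{i=n}^j\tau^{j-i}\max_e\tor{\vartheta d_i(e)}\qquad(j\ge n).$$
There is a function $u=u^{n,\vartheta}$ with $|u|\le1$ and $u=\chi_n^\vartheta$ on $X_n$, such that:
\begin{enumerate}
\item $u=u_\infty+\sum_{j\ge n}D_j$, where $u_\infty\circ T=\ex(\vartheta)u_\infty$, and the $D_j$ are mutually orthogonal $\vartheta$-wavelets of level $j$ with $\|D_j\|_\infty\le\Delta_j$;
\item if $i>n$ and $\sum_{n\le j<i-1}\Delta_j^2\le3/4$, then $|\ps{w_{i,e}}u|\ge2\mu(E_i(e))\tor{\vartheta d_i(e)}$.
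\end{enumerate}
\end{lemma}
\begin{pf}
Put $g_n(c)=1$ for $c\in C$. Given $g_j$, let $y_j(e)=g_j(s(e))\,\ex(-\vartheta d_j(e))$. Let $g_{j+1}(c)$ be the mean of the $y_j(e)$ over the edges with $r(e)=c$, with weights proportional to $h_j(s(e))$.

In each of these means the marked edge has weight at least $1-\tau$, for a constant $\tau<1$, and carries the same value $g_j(o)$. So the diameter of the set of values of $g_{j+1}$ is at most $\tau$ times that of $y_j$. By induction, the values of $y_j$ have diameter at most $\Delta_j$. The variance of each mean is then at most $\Delta_j^2$, which gives
\begin{equation}\label{gj}
\min_c|g_J(c)|^2\ge1-\sum_{n\le j<J}\Delta_j^2 .
\end{equation}

Let $u_j$ equal $g_j(c)\chi_j^\vartheta$ on the tower $c$ of level $j$, and 0 outside $X_j$. Put
$$D_j=(u_j-u_{j+1})\un_{X_j}=\big(y_j(e_j)-g_{j+1}(r(e_j))\big)\chi_{j+1}^\vartheta\un_{X_j}.$$
This is a wavelet of level $j$, bounded by $\Delta_j$. It is orthogonal to $D_J$ and $u_J$ for $J>j$. Define $u=u_n$ on $X_n$, and $u=u_{j+1}$ on $X_{j+1}\setminus X_j$. By induction $u=u_J+\sum_{n\le j<J}D_j$ on $X_J$. So $\sum D_j$ converges in $L^2$ and $u_J$ has a limit $u_\infty$. As $u_J\circ T=\ex(\vartheta)u_J$ outside a set of measure $O(\alpha^{-J})$, the first assertion follows.

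The function $w_{i,e}$ is supported in $X_{i-1}$ and is orthogonal to $D_j$ for $j<i-1$. Hence
$$\ps{w_{i,e}}u=\ps{w_{i,e}}{u_{i-1}}=\mu(E_i(e))\,\overline{g_{i-1}(o)}\,\big(\ex(\vartheta d_i(e))-1\big).$$
We conclude with (\ref{gj}) and $|\ex(t)-1|\ge4\tor t$.
\end{pf}

\subsection{Proof of the main result}

\begin{theo}\label{blocks}
For every joining of the systems of two blocks with multiplicatively independent dominant eigenvalues, $\Psi=0$.
\end{theo}
\begin{pf}
Suppose $z=\|\Psi\|>0$, and take the sequence $(n,m,\theta)$ of Proposition \ref{extr}. The symbol $o(1)$ refers to this sequence. The symbol $C_1$ denotes a constant depending only on the blocks, which may change from line to line.

\smallskip
{\it Step 1: lifting the phases.} Let $\Gamma\subset\Z^A$ be the group generated by the vectors $M^r\gamma_e$, $0\le r<|A|$. It is $M$-invariant by the Cayley--Hamilton Theorem. Let $V$ be its real span, with a fixed norm. The homomorphism $\gamma\mapsto\theta h_{n-1}(\gamma)\bmod1$ tends to 0 on the generators, hence on a fixed basis of $\Gamma$. So it is induced by a real linear form $\ell$ on $V$ with $\|\ell\|=o(1)$. For $\vartheta\in\R$ and $i\ge n$, define the linear form
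$$\ell_i^\vartheta=\big(\ell+(\vartheta-\theta)h_{n-1}\big)\circ M^{i-n}$$
on $V$. Then $\vartheta d_i(e)\equiv\ell_i^\vartheta(\gamma_e)\pmod1$, and
\begin{equation}\label{lin}
\|\ell_{i+1}^\vartheta\|\le C_1\|\ell_i^\vartheta\|,\qquad\|\ell_i^\vartheta\|\le C_1\max_{e,\ 0\le r<|A|}|\ell_{i+r}^\vartheta(\gamma_e)|.
\end{equation}

For an unmarked edge, $|h_i(\gamma_e)|\asymp\alpha^i$. Therefore $V$ contains an eigenvector $\xi$ of $M$ for $\alpha$, with $h_0(\xi)\ne0$. Decompose $V=\R\xi\oplus V^u\oplus V^s$ into invariant subspaces, where the eigenvalues have modulus in $[1,\rho)$ on $V^u$ and less than 1 on $V^s$. Put
$$\theta_X=\theta-\ell(\xi)/h_{n-1}(\xi)=\theta+o(\alpha^{-n}).$$
All the forms $\ell_i^{\theta_X}$ vanish on $\xi$. For every $\vartheta$,
\begin{equation}\label{cent}
\ell_i^{\theta_X}=\ell_i^\vartheta-\frac{\ell_i^\vartheta(\xi)}{h_{i-1}(\xi)}\,h_{i-1},\qquad\text{so}\qquad\|\ell_i^{\theta_X}\|\le C_1\|\ell_i^\vartheta\|.
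\end{equation}
Define $\ell_j'^\vartheta$ and $\theta_Y$ in the same way for the second block. We measure each block at the frequency of the other one:
$$a_i=\|\ell_i^{\theta_Y}\|\quad(i\ge n),\qquad b_j=\|\ell_j'^{\theta_X}\|\quad(j\ge m).$$
As $\alpha^n\asymp\beta^m$, we have $a_n=o(1)$ and $b_m=o(1)$. For the same reason, if $\vartheta$ is $\theta_X$ or $\theta_Y$, the functions $u^{n,\vartheta}$ and $v^{m,\vartheta}$ given by Lemma \ref{mode} on $X$ and $Y$ are within $o(1)$ of $\chi_n^\theta$ and $\chi_m'^\theta$. Thus
\begin{equation}\label{ext}
|\ps{\Psi u^{n,\vartheta}}{v^{m,\vartheta}}|\to z.
\end{equation}

Let $\Delta'_j$ be the numbers of Lemma \ref{mode} for $v^{m,\theta_Y}$. We claim that for all $j,j_0\ge m$,
\begin{equation}\label{slow}
\Delta'_j\le C_1\rho'^{\,|j-j_0|}b_{j_0}+\epsilon_j,\qquad\text{where }\sum_j\epsilon_j^2=o(1).
\end{equation}
Indeed, $\ell_j'^{\theta_Y}$ vanishes on $\xi'$. Its restriction to $V'^s$ decreases geometrically from a value $o(1)$, and this produces $\epsilon_j$. Let $x_j$ be the norm of its restriction to $V'^u$. On that space the inverse matrix has spectral radius at most 1, so $x_i\le C_1(1+j-i)^{|A'|}x_j$ for $m\le i\le j$. The contribution of $V'^u$ to $\Delta'_j$ is therefore at most $C_1x_j$. Finally $x_j\le C_1\rho'^{\,|j-j_0|}x_{j_0}$, and $x_{j_0}\le C_1b_{j_0}$ by (\ref{cent}). The symmetric statement holds for $u^{n,\theta_X}$ and the $a_i$.

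\smallskip
{\it Step 2: choosing the scales.} Take $K\ge|A|+|A'|$ and $\delta>0$, to be fixed in Step 3 in terms of $z$ and the blocks only. Let $\eta_1\le\kappa/2$ be given by Lemma \ref{close}. Let $\eta>0$ be a sufficiently small constant, depending on $\eta_1$, $z$ and the blocks. Put
$$\Sigma(L)=\sum_{i\ge n,\ \alpha^i\le L}a_i^2+\sum_{j\ge m,\ \beta^j\le L}b_j^2 .$$
Suppose $\Sigma(L)\le\eta^2$ for all $L$. Then Lemma \ref{mode} puts $u^{n,\theta_Y}$ within $C_1\eta$ of the function $u_\infty$, on which $\Psi$ vanishes. For large $k$ this contradicts (\ref{ext}). So there is a least $L_*$ with $\Sigma(L_*)>\eta^2$.

Since $\log\alpha/\log\beta$ is irrational, there is a sequence of pairs $(i_t,j_t)$ with $|\alpha^{i_t}/\beta^{j_t}-\kappa|\le\eta_1$ whose successive differences, in both coordinates, are bounded and larger than $|A|+|A'|$. Let $I$ be the finite set of those $t$ such that, for all integers $|r|\le1/\eta_1+|A|+|A'|$,
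$$i_t+r\ge n,\qquad j_t+r\ge m,\qquad\alpha^{i_t+r}<L_*,\qquad\beta^{j_t+r}<L_*.$$
By (\ref{cent}) and the choice of $\eta$, Lemma \ref{close} applies at each pair $(i_t,j_t)$ with $t\in I$, both for $\vartheta=\theta_X$ and for $\vartheta=\theta_Y$. Put
$$\bar a^2=\sum_{t\in I}a_{i_t}^2,\qquad\bar b^2=\sum_{t\in I}b_{j_t}^2 .$$
Every index $i$ occurring in $\Sigma(L_*)$ lies a bounded distance above $n$, or above some $i_t$ with $t\in I$. The same holds for the indices $j$. The first inequality in (\ref{lin}) therefore gives a constant $C_2$, independent of $k$, such that
\begin{equation}\label{lower}
\eta^2<\Sigma(L_*)\le C_2(\bar a^2+\bar b^2)+o(1).
\end{equation}

{\it Step 3: testing the extremal pair.} Take $\vartheta=\theta_Y$, $u=u^{n,\vartheta}$ and $v=v^{m,\vartheta}$. For $t\in I$, use (\ref{lin}) to choose a level $i\in[i_t,i_t+|A|)$ and an edge $e$ with $|\ell_i^\vartheta(\gamma_e)|\ge a_{i_t}/C_1$, and put $w_t=w_{i,e}$. We have $|\ell_i^\vartheta(\gamma_e)|\le C_1\eta<1/2$, so this number equals $\tor{\vartheta d_i(e)}$. The sum of the $\Delta_j^2$ over $j<i$ is at most $C_1\eta^2$. Lemma \ref{mode} gives $|\ps{w_t}u|\ge c_1a_{i_t}$, where $c_1>0$ depends only on the blocks.

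The $w_t$ are orthogonal. Choosing suitable $\zeta_t$ of modulus 1, we obtain a function $w=\sum_{t\in I}\zeta_ta_{i_t}w_t$ with
$$\|w\|\le\bar a,\qquad\ps wu\ge c_1\bar a^2 .$$
Since $\|\Psi\|=z$, (\ref{ext}) implies $\|\Psi^*v-z\zeta u\|=o(1)$ for some $\zeta$ of modulus 1. Consequently
\begin{equation}\label{one}
zc_1\bar a^2\le|\ps{\Psi w}v|+o(1)\,\bar a.
\end{equation}

Now expand $v=v_\infty+\sum_jD'_j$, and recall that $\Psi^*v_\infty=0$. Lemmas \ref{far} and \ref{close} give $|\ps{\Psi w_t}{D'_j}|\le q(j-j_t)\Delta'_j$, where $q(r)=\delta$ for $|r|\le K$ and $q(r)=C_1\beta^{-|r|}$ for $|r|>K$. By (\ref{slow}) and the Cauchy--Schwarz inequality,
$$|\ps{\Psi w}v|\le\sum_{t\in I}a_{i_t}\sum_{j\ge m}q(j-j_t)\Delta'_j\le C_1\Big(\sum_{r\in\Z}q(r)\rho'^{\,|r|}\Big)\bar a\bar b+o(1)\,\bar a.$$
Because $\rho'<\beta$, we can fix $K$ large and then $\delta$ small so that the coefficient of $\bar a\bar b$ is at most $zc_1/2$. With (\ref{one}) this gives $\bar a\le\bar b/2+o(1)$.

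We also choose $K$ and $\delta$ to suit the same computation with the two blocks exchanged, that is, with $\Psi^*$ and $\vartheta=\theta_X$. It gives $\bar b\le\bar a/2+o(1)$. Hence $\bar a$ and $\bar b$ tend to 0, which contradicts (\ref{lower}).
\end{pf}

\begin{theo}\label{main}
Let $\x$ be $\alpha$-substitutive and $\y$ be $\beta$-substitutive, where $\alpha,\beta>1$ are multiplicatively independent. Let $\mu$ and $\nu$ be frequency measures of $\x$ and $\y$, and let $\lambda$ be a joining of $\mu$ and $\nu$. If $f\in L^2(\mu)$ is orthogonal to the eigenfunctions, then
$$\int f\otimes\bar g\,d\lambda=0\qquad\text{for all }g\in L^2(\nu).$$
That is, $\lambda$ is relatively independent over the Kronecker factors.
\end{theo}
\begin{pf}
By Proposition \ref{red}, $\mu$ and $\nu$ have finitely many ergodic components, each a factor of the system of a block. The spectral measure of $f$ is continuous for each component of $\mu$. Almost every ergodic component of $\lambda$ joins a component of $\mu$ to a component of $\nu$, and it extends to a joining of the two block systems \cite{Gl}. The lift of $f$ has the same spectral measure as $f$, so Theorem \ref{blocks} applies.
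\end{pf}

\begin{coro}\label{factor}
Under these hypotheses, every common measure-theoretic factor of $\mu$ and $\nu$ has discrete spectrum. If one of the two systems is weakly mixing, they are disjoint.
\end{coro}
\begin{pf}
Take the relatively independent joining over the common factor. For a function $f$ of that factor with continuous spectral measure, the theorem with $g=f$ gives $\|f\|=0$. In a weakly mixing system every function of mean zero has a continuous spectral measure, which gives the second assertion.
\end{pf}

\begin{coro}\label{joint}
Suppose moreover that both substitutions are primitive, and let $E\subset\R/\Z$ be the group of dynamical eigenvalues common to $\mu$ and $\nu$. Let $F(n)$ be the indicator of the occurrences of a word in $\x$, and $G(n)$ that of a word in $\y$. For $\theta\in E$ the limit $\hat F(\theta)=\lim_N\avg_{n<N}F(n)\ex(-n\theta)$ exists, as does $\hat G(\theta)$, and uniformly in $n_0\geq0$,
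$$\lim_{N\to\infty}\ \avg_{n_0\le n<n_0+N}F(n)G(n)=\sum_{\theta\in E}\hat F(\theta)\overline{\hat G(\theta)}.$$
This equals $\hat F(0)\hat G(0)$ for all pairs of words if and only if $E=\{0\}$.
\end{coro}
\begin{pf}
We work in the subshifts of the two substitutions, before coding. They are minimal and uniquely ergodic, and their eigenfunctions can be chosen continuous \cite{Ho}. Extend the fixed points to two-sided points $x,y$, and write $F(n)=f(T^nx)$ and $G(n)=g(S^ny)$. Normalize the eigenfunctions $f_\theta,g_\theta$ by $f_\theta(x)=g_\theta(y)=1$. Unique ergodicity gives $\hat F(\theta)=\ps f{f_\theta}$ and $\hat G(\theta)=\ps g{g_\theta}$. Since $f$ and $g$ factor through the codings, their expansions involve only eigenvalues of $\mu$ and of $\nu$ respectively.

Let $\lambda$ be a limit of empirical measures of $(x,y)$ on long intervals. It is a joining. For $\theta\in E$ the continuous invariant function $f_\theta\otimes\bar g_\theta$ equals 1 on its support. Eigenfunctions with different eigenvalues are orthogonal in $L^2(\lambda)$. So Theorem \ref{main}, for the uncoded fixed points, shows that $\int f\otimes\bar g\,d\lambda$ is the stated sum, whatever $\lambda$ is.

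If $0\ne\theta\in E$, then by ergodicity $f_\theta$ and $g_\theta$ are measurable with respect to the coded factors. They have mean zero while $\int f_\theta\otimes\bar g_\theta\,d\lambda=1$, so these factors are not independent.
\end{pf}

For instance, the dynamical eigenvalues of the Rudin--Shapiro sequence are the dyadic rationals \cite{De}. Hence this sequence is statistically independent of every primitive $\beta$-substitutive sequence such that $\beta$ is not a rational power of 2 and $1/2$ is not a dynamical eigenvalue.

The Kronecker factors cannot be removed from Theorem \ref{main}. Consider the primitive substitutions
$$0\mapsto0^{q-1}1,\qquad1\mapsto0^q,\qquad\text{with }q=6\text{ and }q=12.$$
The $n$-th term of the fixed point is the parity of the largest $k$ such that $q^k$ divides $n+1$. The letter 1 has frequencies $1/7$ and $1/13$. Both sequences equal 1 when $n+1$ is divisible by 12 and not by 9, which has density $1/18>1/91$. In fact both systems are measurably isomorphic to the addition of 1 on $\Z_2\times\Z_3$ (see \cite{De}), although 6 and 12 are multiplicatively independent.

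\section{Sequences sharing a frequency measure}

Theorem \ref{main} leaves room for a common system with discrete spectrum. We now show that it cannot be realized by the same symbols in the two sequences, unless it is periodic. We use the compactness theorem conjectured by Ehrenfeucht and proved in \cite{AL}: {\it every set of equations between words on a finite alphabet has a finite subset such that any morphism to a free monoid which satisfies the subset satisfies all the equations.}

\begin{theo}\label{same}
Let $\x$ and $\y$ be as in Theorem \ref{main}. An ergodic measure which is a component of a frequency measure of $\x$, and also of a frequency measure of $\y$, is carried by a periodic orbit.
\end{theo}
\begin{pf}
By Proposition \ref{red} the measure is a coding of two block systems $X$ and $Y$, through codings $\phi$ and $\phi'$. Let $\lambda$ be the relatively independent joining over this factor. For $\lambda$-almost every $(x,y)$, the two coded sequences are equal.

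Let $\mathcal R$ be the set of words $w$ beginning with $o$ such that $wo$ is a factor of some $\sigma^k(o)$. Apply the compactness theorem to the equations $ww'=w'w$, with $w,w'\in\mathcal R$. There is $K_0\ge1$ such that they all follow from those in which $wo$ and $w'o$ are factors of $\sigma^{K_0}(o)$.

We first show that for some $n$ the word $W=\phi\sigma^n(o)$ has a period at most $h_{n-K_0}(o)/2$. Work along a $\kappa$-sequence. Apply Proposition \ref{trans} with $\theta=0$ to $\un_{P_n}-\mu(p)$ and $\un_{P'_m}$, which are packets up to $o(1)$. With Lemmas \ref{cyl} and \ref{kappa} it gives, for all shapes,
\begin{equation}\label{pos}
\lambda(P_n\times P'_m)\to\mu(p)\nu(p')>0.
\end{equation}

Fix $b$ such that the tower $o'$ of level $m+b$ has height at least $4h_n(o)$, and put $\varepsilon=l_o\alpha^{-K_0}/5$. The slices of level $m-K$ cover all but $o(1)$ of this tower. Their endpoints divided by $\alpha^n$ converge, and they are short when $K$ is large. So we can choose in the middle third of the tower two cylinders $P'_m,Q'_m$ of fixed shapes. We take them inside an interval of $\varepsilon\alpha^n$ floors, and at least $\varepsilon'\alpha^n$ floors apart, for some $\varepsilon'\in(0,\varepsilon)$. Then choose a cylinder $P_n$ of fixed shape in the tower $o$ of level $n$, of height less than $\varepsilon'\alpha^n$.

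For large $k$, both $P_n\times P'_m$ and $P_n\times Q'_m$ have positive measure by (\ref{pos}). A typical point of each set gives an occurrence of $W$ in $\phi'\sigma'^{\,m+b}(o')$. The two occurrences are distinct, and are at distance at most $2\varepsilon\alpha^n\le h_{n-K_0}(o)/2$. This distance is a period of $W$.

Put $\psi=\phi\sigma^{n-K_0}$, so that $W=\psi(\sigma^{K_0}(o))$. Let $r$ be the prefix of $\psi(o)$ whose length is the least period of $W$. It is a primitive word, and $|\psi(o)|\ge2|r|$. So the distances between occurrences of $\psi(o)$ in $W$ are multiples of $|r|$. It follows that $\psi(w)$ is a power of $r$ whenever $w\in\mathcal R$ and $wo$ is a factor of $\sigma^{K_0}(o)$.

By the choice of $K_0$, all the words $\psi(w)$, $w\in\mathcal R$, commute. Hence they are all powers of $r$. Each $\sigma^k(o)$ is a factor of a word of $\mathcal R$, since $\sigma^2(o)$ contains $o$ at least three times. So every $\phi\sigma^k(o)$ is a factor of $rrr\cdots$, and the measure is carried by the orbit of this periodic sequence.
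\end{pf}

A primitive substitutive sequence has a single frequency measure, which is ergodic and gives positive mass to each of its factors. So the case $\x=\y$ of Theorem \ref{same} contains the main theorem of \cite{Du1}. Without primitivity we obtain a density statement.

\begin{coro}\label{dens}
Let $\x$ and $\y$ be as in Theorem \ref{main}. If they agree on a set of density one, there is $p\ge1$ such that $\x_{n+p}=\x_n$ on a set of density one.
\end{coro}
\begin{pf}
The two sequences have the same frequency measures. By Proposition \ref{red} and Theorem \ref{same}, all of these are carried by one finite set of periodic orbits. Take for $p$ a common period.
\end{pf}

We end with what is not proved here. For automatic sequences, \cite{BK} reaches a stronger conclusion than Corollary \ref{dens}, namely agreement with a single periodic sequence on a set of density one. We have not established this for all substitutive sequences. Our method gives no rate of convergence in Corollary \ref{joint}. Finally, we do not know whether Theorem \ref{main} extends to joinings of three or more sequences with pairwise multiplicatively independent dominant eigenvalues.

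\end{document}
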